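\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\bx{\mathbf{x}}
\newcommand\bz{\mathbf{z}}
\newcommand\br{\mathbf{r}}
\newcommand\bi{\mathbf{i}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\A{\mathcal{A}}
\newcommand\F{\mathcal{F}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Pol{\operatorname{Pol}}
\newcommand\id{\operatorname{id}}
\newcommand\rk{\operatorname{rk}}

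\begin{document}

\title[Rearrangement for systems of linear forms]{A rearrangement inequality for systems of linear forms in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among subsets of the real line of given measure, intervals centred at the origin contain the most solutions to any system of homogeneous linear equations. This is the Rogers--Brascamp--Lieb--Luttinger inequality. In the integers it is false, already for $x+y=3z$. We show that, asymptotically, congruences are the only obstruction. Any large finite set of integers can be replaced by a set of the same size which meets each residue class to a bounded modulus in a centred interval, with an arbitrarily small loss in the normalised number of solutions. One replacement serves for all systems of finite complexity and bounded size at once.

It follows that the normalised maximum number of solutions in an $n$-element set converges, and that its limit is given by a variational formula involving volumes of polytopes. Ran{\dj}elovi\'c, Shao, Xu, Zhang and Zhou recently obtained such a formula for one equation in three variables. For systems with two degrees of freedom, and for single equations of any length, we also determine which primes are needed in the modulus.
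\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rearrangement inequality of Rogers \cite{rogers} and of Brascamp, Lieb and Luttinger \cite{bll} identifies the subsets of $\R$ that are richest in a given linear pattern. Let $\Psi=(\psi_1,\dots,\psi_t)$ be non-zero linear forms on $\R^D$ which span the dual space, and for $u_1,\dots,u_t\geq 0$ put
\[ V_\Psi(u_1,\dots,u_t):=\vol\{\bx\in\R^D : |\psi_i(\bx)|\leq u_i/2 \text{ for all } i\}. \]

\begin{theorem}[Rogers--Brascamp--Lieb--Luttinger]\label{rbll}
If $f_1,\dots,f_t:\R\to[0,1]$ are measurable and compactly supported, then\footnote{The usual statement gives this for indicator functions. The left side is linear in each $f_i$, so it does not decrease if $f_i$ is replaced by the indicator of a set of measure $\int f_i$ on which the corresponding kernel is largest. Doing this for each $i$ in turn gives the version here.}
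\[ \int_{\R^D}\prod_{i=1}^t f_i(\psi_i(\bx))\,d\bx\leq V_\Psi\Big(\int f_1,\dots,\int f_t\Big). \]
\end{theorem}

The corresponding problem in the integers is older: which sets of $n$ integers contain the most solutions to a given system of linear equations? For the equation $y_1+\dots+y_t=0$, intervals are again best, by work of Hardy and Littlewood, Gabriel and Lev \cite{hlp,gabriel,lev}. For other equations they need not be. An interval of $n$ integers has at most $(\frac13+o(1))n^2$ solutions to $x+y=3z$. But as observed in \cite{rsxzz}, there are $(\frac5{13}+o(1))n^2$ solutions in the set
\begin{equation}\label{example}
\{y\in 3\Z: |y|\leq \tfrac{27}{26}n\}\cup\{y\in\Z:|y|\leq \tfrac{3}{13}n\},
\end{equation}
which has $n+O(1)$ elements. For longer patterns there are many more candidates, such as progressions of higher rank, Bohr sets, and level sets of polynomial phases or of general nilsequences. The purpose of this paper is to show that none of them does asymptotically better than sets of the same shape as \eqref{example}.\vspace{11pt}

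\textsc{The rearrangement theorem.} We need two definitions.

\begin{definition}[Systems]
A \emph{system} is a tuple $\Psi=(\psi_1,\dots,\psi_t)$ of non-zero linear forms $\psi_i:\Z^D\to\Z$ which span the dual of $\Q^D$, and no two of which are proportional. It has \emph{size at most $L$} if $t$ and the magnitudes of all the coefficients are at most $L$. For finite sets $A_1,\dots,A_t\subseteq\Z$ we write
\[ T_\Psi(A_1,\dots,A_t):=|\{\bx\in\Z^D:\psi_i(\bx)\in A_i\text{ for all }i\}|. \]
\end{definition}

The ban on proportional forms is the \emph{finite complexity} condition of \cite{gt-linear}. Any set of homogeneous linear equations over $\Z$ that implies no equation in one or two variables gives a system, on parametrising its integer solutions. We assume neither translation invariance nor any bound on the complexity. Note that $T_\Psi(A_1,\dots,A_t)\leq n^D$ if each $A_i$ has at most $n$ elements.

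\begin{definition}[Centred sets]
A finite set $A\subseteq\Z$ is \emph{$q$-centred} if, whenever $y\in A$, every integer $y'\equiv y\pmod q$ with $|y'|<|y|$ also lies in $A$.
\end{definition}

Thus \eqref{example} is $3$-centred. A $q$-centred set is $q'$-centred for every multiple $q'$ of $q$. Here is our main result.

\begin{theorem}[Rearrangement theorem]\label{main}
For every integer $L\geq1$ and every $\eps>0$ there are integers $q,n_0\geq 1$ with the following property. Let $n\geq n_0$, and let $\A$ be a family of at most $L$ sets of integers, each with at most $n$ elements. Then to each $A\in\A$ one may assign a $q$-centred set $A^*$, with $|A^*|=|A|$, in such a way that
\begin{equation}\label{main-eq}
T_\Psi(A_1,\dots,A_t)\leq T_\Psi(A_1^*,\dots,A_t^*)+\eps n^D
\end{equation}
for every system $\Psi:\Z^D\to\Z^t$ of size at most $L$ and all $A_1,\dots,A_t\in\A$.
\end{theorem}

\emph{Remarks.} The sets in $\A$ may be arbitrarily sparse. Repetitions among the $A_i$ are allowed, so the theorem covers the problem for a single set as well as the problem for $t$ unrelated sets. We make no attempt to estimate $q$.\vspace{11pt}

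\textsc{The extremal constant.} A \emph{profile modulo $q$} is a function $w:\Z/q\Z\to[0,\infty)$; it records the length of the interval used in each residue class. Given profiles $w_1,\dots,w_t$ modulo $q$, put\footnote{The symbol $\E$ denotes an average over a finite set, and $\E w$ is the mean of $w$. We write $X=O(Y)$ or $X\ll Y$ if $|X|\leq CY$, with subscripts listing parameters on which $C$ may depend.}
\[ \Lambda_\Psi(w_1,\dots,w_t):=\E_{\br\in(\Z/q\Z)^D}V_\Psi\big(w_1(\psi_1(\br)),\dots,w_t(\psi_t(\br))\big). \]
Let $\gamma(\Psi;q)$ be the maximum of $\Lambda_\Psi(w,\dots,w)$ over profiles modulo $q$ with $\E w=1$. This is the maximum of a continuous, piecewise polynomial function on a simplex.

\begin{corollary}[Variational formula]\label{formula}
For every system $\Psi$ the limit
\[ \gamma(\Psi):=\lim_{n\to\infty}n^{-D}\max_{A\subseteq\Z,\ |A|=n}T_\Psi(A,\dots,A) \]
exists, and $\gamma(\Psi)=\sup_q\gamma(\Psi;q)$.
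\end{corollary}

\textsc{The primes dividing the modulus.} Call $B\subseteq\{1,\dots,t\}$ a \emph{basis} if $|B|=D$ and the forms $(\psi_i)_{i\in B}$ have non-zero determinant. Let $\Delta(\Psi)$ be the least common multiple of these determinants. For $x+y=3z$ one has $\Delta(\Psi)=3$, which is the modulus in \eqref{example}.

\begin{theorem}\label{primes}
Let $\Psi$ be a system satisfying one of the following conditions.
\begin{itemize}
\item[(i)] $D=2$.
\item[(ii)] $t=D+1$ and any $D$ of the forms are linearly independent.
\item[(iii)] The logarithmic Minkowski inequality \eqref{logmink} holds in $\R^D$.
\end{itemize}
If \eqref{main-eq} is required only for this system, then in Theorem \ref{main} one may take $q$ to be a power of $\Delta(\Psi)$. In particular $\gamma(\Psi)=\lim_{k\to\infty}\gamma(\Psi;\Delta(\Psi)^k)$.
\end{theorem}

\emph{Remarks.} Case (i) includes the homothetic copies $\{x+c_1d,\dots,x+c_td\}$ of any finite pattern of integers, and case (ii) is that of a single equation in any number of variables. Both are unconditional. Case (iii) is a reduction to a statement in convex geometry which we do not prove; nothing else in the paper uses that statement for $D\geq3$. We show at the end of \S\ref{sec-primes} that, in the problem for unrelated sets, no prime factor of $\Delta(\Psi)$ can be omitted from $q$.\vspace{11pt}

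\textsc{Outline of the argument.} We deduce Theorem \ref{main} from Theorem \ref{rbll}. One cannot simply thicken each integer to a unit interval, because rounding does not respect linear equations and a constant proportion of the solutions may be lost. The following result is a substitute for thickening in which almost nothing is lost. For functions on $\R\times\Z/q\Z$ write
\[ \tilde T_\Psi(f_1,\dots,f_t):=\E_{\br\in(\Z/q\Z)^D}\int_{\R^D}\prod_{i=1}^tf_i(\psi_i(\bx),\psi_i(\br))\,d\bx. \]

\begin{theorem}[Continuous model]\label{continuous}
Let $L\geq1$ and $\delta>0$, let $N$ be sufficiently large in terms of $L$ and $\delta$, and let $\A$ be a family of at most $L$ subsets of $\Z\cap[-N,N]$. Then there are a modulus $q=O_{L,\delta}(1)$ and measurable functions $\tilde f_A:\R\times\Z/q\Z\to[0,1]$, $A\in\A$, supported on $[-N,N]\times\Z/q\Z$, such that
\[ |T_\Psi(A_1,\dots,A_t)-\tilde T_\Psi(\tilde f_{A_1},\dots,\tilde f_{A_t})|\leq\delta N^D \]
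for every system $\Psi$ of size at most $L$ and all $A_1,\dots,A_t\in\A$.
\end{theorem}

To prove it we replace each set by a nilsequence and split off a periodic factor. What remains is defined at real arguments, and has the same statistics there as on the integers. All the Bohr, polynomial and nilpotent structure of $A$ then becomes oscillation in one real variable, and Theorem \ref{rbll} removes it in a single step. In particular we need no rearrangement inequality on tori or nilmanifolds.

In \S\ref{sec-centred} we count solutions in centred sets. In \S\ref{sec-dense} we move an arbitrary set into an interval of length $O(n)$. Theorem \ref{continuous} is proved in \S\ref{sec-cont}, Theorem \ref{main} and its corollary in \S\ref{sec-main}, and Theorem \ref{primes} in \S\ref{sec-primes}. The results we quote from higher-order Fourier analysis are stated in Appendix \ref{app}.\vspace{11pt}

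\textsc{Relation to previous work.} Apart from the unit-coefficient case mentioned above, the problem has been studied by Green and Sisask \cite{green-sisask} for three-term progressions, by Lev and Pinchasi \cite{lev-pinchasi} for $x\pm y=2z$, and by Aaronson \cite{aaronson}, who found the best lower bound valid for all single equations of a given length.

The closest result is that of Ran{\dj}elovi\'c, Shao, Xu, Zhang and Zhou \cite{rsxzz}. For one equation in three variables, that is for $(D,t)=(2,3)$, they proved the formula in Corollary \ref{formula} with the restriction on primes in Theorem \ref{primes}. The idea that centred sets are the right extremisers is theirs. They use the abelian regularity lemma to reach an optimisation problem on $\Z/q\Z\times\R\times(\R/\Z)^d$. That lemma controls only systems of complexity one, and so does not apply to any pattern with four points and two degrees of freedom.

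The reduction in \S\ref{sec-dense} follows the decomposition of \cite{green-sisask}, which is also used in \cite{aaronson,rsxzz}. In \S\ref{sec-cont} we use the arithmetic regularity lemma of Green and Tao \cite{gt-reg}, which rests on \cite{gtz}, and we adapt their factorisation and counting arguments. Their counting lemma assumes a ``flag property'' that our systems need not have. We avoid it by a stronger notion of irrationality, in the manner of Altman \cite{altman}, and prove the version we need. Nilsequences were used to transfer solution counts between cyclic groups by Candela and Sisask \cite{candela-sisask}.

\section{Counting solutions in centred sets}\label{sec-centred}

Extend $T_\Psi$ to finitely supported functions by
\[ T_\Psi(f_1,\dots,f_t):=\sum_{\bx\in\Z^D}\prod_{i=1}^t f_i(\psi_i(\bx)). \]
Each index lies in some basis $B$, and $\bx$ is determined by $(\psi_i(\bx))_{i\in B}$. So if $f_i,f_i':\Z\to[0,1]$ have $\ell^1$ norms at most $m$, then changing one function at a time gives
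\begin{equation}\label{ell1}
|T_\Psi(f_1,\dots,f_t)-T_\Psi(f_1',\dots,f_t')|\leq m^{D-1}\sum_{i=1}^t\|f_i-f_i'\|_{\ell^1}.
\end{equation}

We say that a $q$-centred set $A$ \emph{realises the profile $w$ at scale $n$} if $|A\cap(r+q\Z)|$ is within $1$ of $w(r)n/q$ for each $r$. Every profile has a realisation, which can be given exactly $n\E w$ elements if that number is an integer. Conversely, every $q$-centred set $A$ realises a profile of mean $|A|/n$.

\begin{lemma}\label{lattice}
Let $\Psi$ have size at most $L$, and let $A_1,\dots,A_t$ be $q$-centred sets realising profiles $w_1,\dots,w_t\leq K$ at scale $n$. Then
\[ T_\Psi(A_1,\dots,A_t)=\Lambda_\Psi(w_1,\dots,w_t)n^D+O_{L,q,K}(n^{D-1}). \]
\end{lemma}

\begin{proof}
The set $A_i$ differs in $O(q)$ elements from $\{y\in\Z:|y|\leq w_i(y)n/2\}$, so by \eqref{ell1} we may suppose that the two are equal. The solutions $\bx\equiv\br\pmod q$ are then the points of $\br+q\Z^D$ in a convex polytope of diameter $O_{L,K}(n)$ and volume $n^DV_\Psi(w_1(\psi_1(\br)),\dots,w_t(\psi_t(\br)))$. Their number is $q^{-D}$ times this volume, up to an error $O_{L,q,K}(n^{D-1})$. Now sum over $\br$.
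\end{proof}

\section{Reduction to dense sets}\label{sec-dense}

The aim of this section is the following statement.

\begin{proposition}[Dense model]\label{dense}
Let $L\geq1$ and $\eps>0$, let $n$ be sufficiently large in terms of these, and let $A\subseteq\Z$ have at most $n$ elements. Then there is an injection $\phi:A\to\Z\cap[-Cn,Cn]$, with $C=O_{L,\eps}(1)$, such that
\[ T_\Psi(A_1,\dots,A_t)\leq T_\Psi(\phi(A_1),\dots,\phi(A_t))+\eps n^D \]
for every system $\Psi$ of size at most $L$ and all $A_1,\dots,A_t\subseteq A$.
\end{proposition}

We first treat single equations. An \emph{$R$-equation} is an equation $c_1y_1+\dots+c_ky_k=0$ with $k\geq3$, whose coefficients are non-zero integers with $\sum|c_i|\leq R$. Write $c\cdot X:=\{cx:x\in X\}$, and let $E(X,Y)$ count the solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. Besides the Pl\"unnecke--Ruzsa inequalities and the bound $E(X,Y)^2\leq E(X,X)E(Y,Y)$, we use two standard theorems.

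\emph{Balog--Szemer\'edi--Gowers} (see \cite[Chapter 2]{tao-vu}). If $E(X,X)\geq\eta|X|^3$, then some $X'\subseteq X$ has $|X'|\gg_\eta|X|$ and $|X'+X'|\ll_\eta|X|$.

\emph{Freiman's theorem with properness} (see \cite{bilu}). If $X\subseteq\Z$ and $|X+X|\leq K|X|$, then $X$ lies in a progression $\{v_0+\sum_{l=1}^dm_lv_l:0\leq m_l<N_l\}$ with $d=O_{K,R}(1)$ and $\prod N_l\ll_{K,R}|X|$, which is \emph{$R$-proper}: if $\sum m_lv_l=0$ for integers $|m_l|\leq R(N_l-1)$, then all the $m_l$ vanish.

\begin{lemma}[Decomposition]\label{decomp}
Let $R\geq3$, $\eps>0$ and $|A|\leq n$. There is a partition $A=X_0\cup X_1\cup\dots\cup X_m$, with $m=O_{R,\eps}(1)$, such that:

\textup{(Structure)} $|X_j|\gg_{R,\eps}n$ and $|X_j+X_j|\ll_{R,\eps}n$ for $j\geq1$;

\textup{(Separation)} for each $R$-equation in $k$ variables, all but at most $\eps n^{k-1}$ of its solutions in $A$ lie entirely within one of $X_1,\dots,X_m$.
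\end{lemma}

\begin{proof}
Let $X,Y\subseteq A$. Fixing $y_4,\dots,y_k$ and applying the Cauchy--Schwarz inequality in $y_3$, we see that the number of solutions in $A$ with $y_1\in X$ and $y_2\in Y$ is at most
\begin{equation}\label{energy}
n^{k-5/2}E(c_1\cdot X,c_2\cdot Y)^{1/2}.
\end{equation}
The same holds for any other pair of variables.

Choose $\eta$ with $R\eta^{1/4}=\eps/2$. Starting from $X_0=A$, and as long as $E(X_0,X_0)\geq\eta n^3$, use the Balog--Szemer\'edi--Gowers theorem to remove from $X_0$ a set of size $\gg_\eta n$ whose sumset has size $\ll_\eta n$. This stops after at most $m_0=O_\eta(1)$ steps. By \eqref{energy} with $X=X_0$ and $Y=A$, at most $k\eta^{1/4}n^{k-1}\leq\frac12\eps n^{k-1}$ solutions have a variable in the final $X_0$.

Next we merge some of the removed parts. Choose $\eta'$ with $Rm_0^2\sqrt{\eta'}=\eps/2$. Suppose that all the current parts $X$ satisfy $|X|\geq n/K$ and $|X+X|\leq Kn$, and that for two distinct parts $X,Y$ and some integers $0<|c|,|c'|\leq R$ the set
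\[ Z:=c\cdot(X-X)\cap c'\cdot(Y-Y) \]
has more than $\eta'n$ elements. Fix one representation $x+y$ of each element of $X+Y$. The map $(x+y,z)\mapsto(x+z,y-z)$ is then injective on $(X+Y)\times Z$, so by the Pl\"unnecke--Ruzsa inequalities
\[ |X+Y|\leq\frac{|X+Z||Y-Z|}{|Z|}\ll_{K,R,\eta'}n. \]
We may therefore replace $X$ and $Y$ by their union, and $K$ by a quantity $O_{K,R,\eta'}(1)$.

After fewer than $m_0$ mergers, every such $Z$ has at most $\eta'n$ elements. Then $E(c\cdot X,c'\cdot Y)\leq n^2|Z|\leq\eta'n^3$ for distinct parts $X,Y$. By \eqref{energy}, at most $km_0^2\sqrt{\eta'}n^{k-1}\leq\frac12\eps n^{k-1}$ solutions avoid $X_0$ and meet two different parts.
\end{proof}

\begin{lemma}\label{eq-model}
Let $R\geq3$ be an integer, let $\eps>0$, and let $|A|\leq n$ with $n$ large in terms of $R$ and $\eps$. There is an injection $\phi:A\to\Z\cap[-Cn,Cn]$, with $C=O_{R,\eps}(1)$, which preserves residues modulo $R$ and which, for each $R$-equation in $k$ variables, maps all but at most $2\eps n^{k-1}$ of the solutions in $A$ to solutions.
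\end{lemma}

\begin{proof}
Implied constants may depend on $R$ and $\eps$. Take the partition of Lemma \ref{decomp} and fix $j\geq1$. The set $X_j\cup\{0\}$ has bounded doubling, so lies in an $R$-proper progression as above. Subtracting the coordinates of $0$, we may write each $y\in X_j$ as $\sum_lm_l(y)v_l$ with $|m_l(y)|\leq N_l-1$. By properness, each $m_l$ maps solutions of $R$-equations in $X_j$ to solutions.

Let $u_l$ be the least integer congruent to $v_l$ modulo $R$ that exceeds $2\sum_{l'<l}N_{l'}u_{l'}$, and put $\phi_j(y):=\sum_lm_l(y)u_l$. This map is injective on $X_j$, and it preserves residues modulo $R$ and solutions of $R$-equations. By induction on $l$ we have $\sum_{l'\leq l}N_{l'}u_{l'}\ll N_1\cdots N_l$. Hence $|\phi_j|\leq C_1n$ for all $j$, with $C_1=O(1)$.

It remains to separate the images. Let $\lambda\equiv1\pmod R$ be a large integer, and let $S$ be the union over $j\geq1$ of the sets $\{y\in X_j:\lambda\mid\phi_j(y)\}$. Then $|S|\leq m(2C_1n/\lambda+1)$, so we can choose $\lambda=O(1)$ with $R|S|\leq\eps n$. At most $k|S|n^{k-2}\leq\eps n^{k-1}$ solutions have a variable in $S$. Define $\phi:=\lambda^j\phi_j$ on $X_j\setminus S$. These images are disjoint for different $j$, since the $j$th consists of multiples of $\lambda^j$ that are not multiples of $\lambda^{j+1}$. Finally extend $\phi$ to $X_0\cup S$ in any way that keeps it injective, preserves residues modulo $R$, and has values $O(n)$.
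\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Each minimal linearly dependent set of forms in $\Psi$ has at least three members, and satisfies an equation with non-zero integer coefficients of size $O_L(1)$. Together these equations define the subspace $\Psi(\Q^D)$ of $\Q^t$. Choose $R=O_L(1)$ so that, for every system of size at most $L$, they are $R$-equations and $\Delta(\Psi)$ divides $R$. Apply Lemma \ref{eq-model} with a parameter $\eps'$.

Consider those $\bx\in\Z^D$ with $\Psi(\bx)\in A_1\times\dots\times A_t$, and apply $\phi$ to each coordinate of $\Psi(\bx)$. A minimal dependent set of $k$ forms has rank $k-1$, so each solution of its equation arises from at most $n^{D-k+1}$ such $\bx$. Hence, apart from $O_L(\eps'n^D)$ values of $\bx$, we have $\phi(\Psi(\bx))=\Psi(\bx')$ for some $\bx'\in\Q^D$. Since $\Psi(\bx'-\bx)\in R\Z^t$, Cramer's rule shows that $\bx'\in\Z^D$. The map $\bx\mapsto\bx'$ is injective, and the result follows on taking $\eps'$ small.
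\end{proof}

\section{Proof of the continuous model theorem}\label{sec-cont}

In this section we prove Theorem \ref{continuous}, using the terminology of Appendix \ref{app}. Let $G/\Gamma$ be a filtered nilmanifold of degree at most $s$ with Lie algebra $\g$. A polynomial sequence with $g(0)=\id$ has the form
\begin{equation}\label{logform}
g(y)=\exp(yX_1+y^2X_2+\dots+y^sX_s),\qquad X_j\in\g_{(j)},
\end{equation}
and this makes sense for real $y$. The extension may behave quite differently from the sequence: the function $y\mapsto y/2 \pmod 1$ takes two values on $\Z$, but is equidistributed on $\R$. We shall see that such periodic factors account for the whole difference.\vspace{11pt}

\textsc{Graded families and irrationality.} We keep track of each coefficient in \eqref{logform} separately.

\begin{definition}[Graded families]
A \emph{graded family} $W$ consists of rational subspaces $W_j\subseteq\g_{(j)}$, $j\geq1$, with $[W_i,W_j]\subseteq W_{i+j}$ for all $i,j$. It has \emph{complexity at most $M$} if each $W_j$ has a basis of vectors whose coordinates are rationals of height at most $M$. We write $\Pol(W)$ for the set of maps $\R\to G$ of the form \eqref{logform} with $X_j\in W_j$ for all $j$.
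\end{definition}

The $W_j$ are not required to be nested. By the Baker--Campbell--Hausdorff formula, $\Pol(W)$ is a group under pointwise multiplication.

\begin{definition}[Irrationality]
A \emph{$j$-character} of $W$ is a linear functional $\xi:\g\to\R$ with integer coefficients which vanishes on $[W_a,W_{j-a}]$ for $0<a<j$, but does not vanish identically on $W_j$. An element \eqref{logform} of $\Pol(W)$ is \emph{$(K,N)$-irrational} if
\[ \|\xi(X_j)\|_{\R/\Z}\geq KN^{-j} \]
for every $j$ and every $j$-character $\xi$ with coefficients of magnitude at most $K$.
\end{definition}

\begin{lemma}[Factorisation]\label{factor}
Let $G/\Gamma$ have complexity at most $M_0$, let $g$ be as in \eqref{logform}, let $N\geq1$, and let $\F:[1,\infty)\to[1,\infty)$ be increasing. Then there are a number $M$ with $M_0\leq M\ll_{M_0,\F}1$, a graded family $W$ of complexity at most $M$, and a factorisation $g(y)=\beta(y)g'(y)\rho(y)$, valid for all real $y$, such that:

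\textup{(Smooth part)} $\log\beta(y)=\sum_{j=1}^s(y/N)^jY_j$ with $|Y_j|\leq M$;

\textup{(Irrational part)} $g'\in\Pol(W)$ is $(\F(M),N)$-irrational;

\textup{(Rational part)} $\log\rho(y)=\sum_{j=1}^sy^jZ_j$, where all the $Z_j$ lie in $Q^{-1}\g_\Z$ for some positive integer $Q\leq M$.
\end{lemma}

\begin{proof}
Begin with $W_j=\g_{(j)}$, $g'=g$, $\beta=\rho=\id$ and $M=M_0$. Suppose that all the conclusions hold except irrationality, and let $X_j'$ be the coefficients of $g'$. Then there is a $j$-character $\xi$, with coefficients at most $\F(M)$, such that $\xi(X_j')=k+\theta$ with $k\in\Z$ and $|\theta|<\F(M)N^{-j}$. Choose one of the given basis vectors of $W_j$ outside $\ker\xi$, and scale it to a vector $Y$ with $\xi(Y)=1$. Its height is $O_{M,\F}(1)$. Put
\[ g''(y):=\exp(-y^j\theta Y)\,g'(y)\exp(-y^jkY). \]
This lies in $\Pol(W)$. Every bracket involving one of the two outer factors has degree greater than $j$ in $y$, so the $j$th coefficient of $g''$ is $X_j'-(\theta+k)Y\in\ker\xi$.

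Now replace $W_j$ by $W_j\cap\ker\xi$, leaving the other spaces alone. The result is a graded family, because $\xi$ vanishes on each $[W_a,W_{j-a}]$. Replace $g'$ by $g''$, $\beta(y)$ by $\beta(y)\exp(y^j\theta Y)$, and $\rho(y)$ by $\exp(y^jkY)\rho(y)$. By the Baker--Campbell--Hausdorff formula the new data satisfy all the conclusions except possibly irrationality, with $M$ increased to $O_{M,\F}(1)$. The size of $k$ does not matter here, as only the denominators of $\rho$ are being bounded. Each step lowers $\sum_j\dim W_j$, so there are at most $s\dim G$ steps.
\end{proof}

\textsc{Equidistribution at integer and real points.} Let $\Psi$ be a system. Multiply vectors in $\R^t$ coordinatewise, and for a multi-index $\bi=(i_1,\dots,i_D)$ with $|\bi|:=i_1+\dots+i_D\geq1$ put
\[ v^{\bi}:=\Psi(\mathbf e_1)^{i_1}\cdots\Psi(\mathbf e_D)^{i_D}\in\Z^t. \]
Identify $\g^t$ with $\g\otimes\R^t$. Then
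\begin{equation}\label{bracket}
[X\otimes v^{\bi'},Y\otimes v^{\bi''}]=[X,Y]\otimes v^{\bi'+\bi''}.
\end{equation}
For a graded family $W$, it follows that the spaces
\[ \h_{(j)}:=\sum_{|\bi|\geq j}W_{|\bi|}\otimes v^{\bi} \]
form a rational filtration of a rational Lie subalgebra $\h=\h_{(1)}$ of $\g^t$. Put $H:=\exp\h$. If $g\in\Pol(W)$, then $g^\Psi(\bx):=(g(\psi_1(\bx)),\dots,g(\psi_t(\bx)))$ satisfies
\begin{equation}\label{gpsi}
\log g^\Psi(\bx)=\sum_{\bi}\frac{|\bi|!}{i_1!\cdots i_D!}\,\bx^{\bi}\,X_{|\bi|}\otimes v^{\bi}.
\end{equation}
So $g^\Psi$ takes values in $H$ for all real $\bx$, and on $\Z^D$ it is a polynomial sequence for this filtration.

If $\Gamma'\leq\Gamma$ has finite index, then $\Gamma_H:=H\cap(\Gamma')^t$ is a lattice in $H$. When the complexities of $G/\Gamma$ and $W$, the size of $\Psi$ and the index of $\Gamma'$ are all at most $M$, there are only $O_M(1)$ possibilities for these data up to isomorphism. We fix a Mal'cev basis of $H/\Gamma_H$ in each case, so that $H/\Gamma_H$ has complexity $O_M(1)$.

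\begin{lemma}[Sums and integrals agree]\label{equi}
Let $G/\Gamma$, $W$, $\Psi$, $\Gamma'$ be bounded by $M$ in this sense, let $\sigma>0$, and let $K,N$ be sufficiently large in terms of $M$ and $\sigma$. Suppose that $g\in\Pol(W)$ is $(K,N)$-irrational. Let $P\subseteq[-MN,MN]^D$ be convex, let $1\leq q\leq M$ and $\br\in\Z^D$, and let $\Phi:H/\Gamma_H\to\R$ have Lipschitz norm at most $M$. Then each of
\[ \sum_{\bx\in P\cap(\br+q\Z^D)}\Phi(g^\Psi(\bx)\Gamma_H)\qquad\text{and}\qquad q^{-D}\int_P\Phi(g^\Psi(\bx)\Gamma_H)\,d\bx \]
is within $\sigma N^D$ of $q^{-D}\vol(P)\int_{H/\Gamma_H}\Phi$.
\end{lemma}

\begin{proof}
Implied constants may depend on $M$ and $\sigma$. Suppose that the claim about the sum fails. Theorem \ref{leibman} supplies a non-trivial homomorphism $H\to\R$, which we regard as a linear functional $\eta$ on $\h$. It vanishes on $[\h,\h]$ and is rational of height $O(1)$. Moreover, by \eqref{gpsi},
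\begin{equation}\label{small}
\Big\|\frac{|\bi|!}{i_1!\cdots i_D!}\,\eta(X_{|\bi|}\otimes v^{\bi})\Big\|_{\R/\Z}\ll N^{-|\bi|}
\end{equation}
for every $\bi$. Since $\eta\neq0$ there is an $\bi$, with $|\bi|=j$ say, for which the functional $X\mapsto\eta(X\otimes v^{\bi})$ on $W_j$ is non-zero. If $0<a<j$, write $\bi=\bi'+\bi''$ with $|\bi'|=a$. Then \eqref{bracket} shows that this functional vanishes on $[W_a,W_{j-a}]$.

Extend it to a rational functional on $\g$ of height $O(1)$, multiply by the multinomial coefficient in \eqref{small}, and clear denominators. We obtain a $j$-character $\xi$ with coefficients $O(1)$ and $\|\xi(X_j)\|_{\R/\Z}\ll N^{-j}$. For large $K$ this contradicts irrationality.

For the integral, let $m$ be a positive integer. Since
\[ \|m^{-j}\xi(X_j)\|_{\R/\Z}\geq m^{-j}\|\xi(X_j)\|_{\R/\Z}, \]
the element $y\mapsto g(y/m)$ of $\Pol(W)$ is $(K,mN)$-irrational. Apply the first claim to it, with the convex set $mP$ and modulus $1$. This gives
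\[ \Big|m^{-D}\sum_{\bx\in P\cap m^{-1}\Z^D}\Phi(g^\Psi(\bx)\Gamma_H)-\vol(P)\int_{H/\Gamma_H}\Phi\Big|\leq\sigma N^D. \]
As $m\to\infty$ these Riemann sums converge to the integral over $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
Apply Theorem \ref{regularity} to each $1_A$, with $s=L$ and a parameter $\delta'$ that is small in terms of $L$ and $\delta$. Let $f_A$ be the resulting nilsequence, set equal to zero outside $[-N,N]$. Removing the uniform parts one at a time by Theorem \ref{gvn}, and then the small parts by \eqref{ell1}, we get
\begin{equation}\label{to-nil}
|T_\Psi(A_1,\dots,A_t)-T_\Psi(f_{A_1},\dots,f_{A_t})|\leq\tfrac12\delta N^D
\end{equation}
for all the relevant $\Psi$ and $A_i$.

Passing to a product, we may write $f_A(y)=F_A(g(y)\Gamma)$ on $[-N,N]$, with one nilmanifold and one sequence $g$ for all $A$, and with $F_A$ taking values in $[0,1]$. We may also assume that $g(0)=\id$. Indeed, write $g(0)=c\gamma_0$ with $c$ bounded and $\gamma_0\in\Gamma$, and replace $g$ by $c^{-1}g\gamma_0^{-1}$ and $F_A(\,\cdot\,)$ by $F_A(c\,\cdot\,)$. The complexity of $G/\Gamma$ and the Lipschitz norms of the $F_A$ are at most some $M_0=O_{L,\delta}(1)$, and we take $M_0\geq L$.

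Apply Lemma \ref{factor} with a function $\F$ to be chosen later. Lemma \ref{rational} shows that $\rho(y)\Gamma$, for $y\in\Z$, depends only on $y$ modulo $q:=QQ'=O_M(1)$. It also shows that all these points are fixed by a subgroup $\Gamma'\leq\Gamma$ of index $O_M(1)$. Define
\[ \tilde f_A(y,r):=1_{[-N,N]}(y)\,F_A\big(\beta(y)g'(y)\rho(r)\Gamma\big)\qquad(y\in\R,\ r\in\Z/q\Z). \]
This does not depend on $\Psi$, and $\tilde f_A(y,y\bmod q)=f_A(y)$ for integers $y$.

Now fix $\Psi$ and $A_1,\dots,A_t$, and form $H/\Gamma_H$ from $W$, $\Psi$ and $\Gamma'$. The polytope $P_0:=\{\bx:|\psi_i(\bx)|\leq N\text{ for all }i\}$ lies within $O_L(N)$ of the origin. For $\br\in(\Z/q\Z)^D$, $\bz\in P_0$ and $h=(h_1,\dots,h_t)\in H$, put
\[ \Phi_{\br,\bz}(h\Gamma_H):=\prod_{i=1}^tF_{A_i}\big(\beta(\psi_i(\bz))\,h_i\,\rho(\psi_i(\br))\Gamma\big). \]
This is well defined by the choice of $\Gamma'$. The elements $\beta(\psi_i(\bz))$ are $O_M(1)$-bounded, and the points $\rho(r)\Gamma$ belong to a finite set determined by $G/\Gamma$ and $Q$. Hence $\Phi_{\br,\bz}$ has Lipschitz norm $O_M(1)$. The form of $\beta$ also gives
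\begin{equation}\label{freeze}
\|\Phi_{\br,\bz}-\Phi_{\br,\bz'}\|_\infty\ll_M|\bz-\bz'|/N.
\end{equation}
In this notation
\begin{align*}
T_\Psi(f_{A_1},\dots,f_{A_t})&=\sum_{\br}\ \sum_{\bx\in P_0\cap(\br+q\Z^D)}\Phi_{\br,\bx}\big((g')^\Psi(\bx)\Gamma_H\big),\\
\tilde T_\Psi(\tilde f_{A_1},\dots,\tilde f_{A_t})&=\sum_{\br}q^{-D}\int_{P_0}\Phi_{\br,\bx}\big((g')^\Psi(\bx)\Gamma_H\big)\,d\bx.
\end{align*}

Let $0<\kappa<1$, and cut $P_0$ into $O_L(\kappa^{-D})$ convex pieces $P$ by a grid of side $\kappa N$. On each piece replace $\Phi_{\br,\bx}$ by $\Phi_{\br,\bz_P}$, for a fixed point $\bz_P\in P$. By \eqref{freeze} this changes both expressions by $O_M(\kappa N^D)$. Then apply Lemma \ref{equi}, with $O_M(1)$ in place of $M$, to each piece and each $\br$. We find that the two expressions differ by
\[ O_M(\kappa+\kappa^{-D}\sigma)N^D, \]
provided that $\F(M)$ and $N$ are large in terms of $M$ and $\sigma$.

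Choose $\kappa$ and then $\sigma$, as functions of $M$ and $\delta$ alone, so that this difference is at most $\frac12\delta N^D$. This determines a suitable $\F$ depending only on $\delta$. With that choice $M$, $q$ and the required lower bound on $N$ are all $O_{L,\delta}(1)$. Together with \eqref{to-nil}, this proves the theorem.
\end{proof}

\section{Proof of the rearrangement theorem}\label{sec-main}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps'<1$ be small in terms of $L$ and $\eps$. Apply Proposition \ref{dense} to the union of the sets in $\A$, which has at most $Ln$ elements. We obtain an injection $\phi$ into $[-N,N]$, where $n\leq N\ll_{L,\eps'}n$, which lowers each count in \eqref{main-eq} by at most $\eps'n^D$.

Next apply Theorem \ref{continuous} to the sets $\phi(A)$, with $\delta\gg_{L,\eps'}1$ so small that $\delta N^D\leq\eps'n^D$ for $1\leq D\leq L$. This gives a modulus $q=O_{L,\eps'}(1)$ and functions $\tilde f_{\phi(A)}$. Define profiles modulo $q$ by
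\[ w_A(r):=\frac1n\int_\R\tilde f_{\phi(A)}(y,r)\,dy. \]
Theorem \ref{rbll}, applied for each $\br\in(\Z/q\Z)^D$, shows that
\[ \tilde T_\Psi(\tilde f_{\phi(A_1)},\dots,\tilde f_{\phi(A_t)})\leq\Lambda_\Psi(w_{A_1},\dots,w_{A_t})n^D. \]
Consequently
\begin{equation}\label{to-profile}
T_\Psi(A_1,\dots,A_t)\leq\big(\Lambda_\Psi(w_{A_1},\dots,w_{A_t})+2\eps'\big)n^D.
\end{equation}
Theorem \ref{continuous} also applies to the system consisting of the single form $x\mapsto x$, and for that system it says that $n\E w_A$ is within $\eps'n$ of $|A|$. In particular $w_A\leq2q$.

Let $A'$ be a $q$-centred set realising $w_A$ at scale $n$. Its size is within $\eps'n+q$ of $|A|$. A $q$-centred set remains so if we delete an element of greatest magnitude, or add a missing integer of least magnitude. So at most $\eps'n+q$ such changes turn $A'$ into a $q$-centred set $A^*$ with $|A^*|=|A|$. By \eqref{to-profile}, Lemma \ref{lattice} and \eqref{ell1},
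\[ T_\Psi(A_1,\dots,A_t)\leq T_\Psi(A_1^*,\dots,A_t^*)+O_L(\eps'n^D)+O_{L,q}(n^{D-1}). \]
This gives \eqref{main-eq} when $\eps'$ is small and $n$ is large. The modulus depends on $\A$, but is at most some integer $q_0=O_{L,\eps}(1)$. Hence $q_0!$ serves for every $\A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formula}]
A profile of mean $1$ is realised at scale $n$ by a set of exactly $n$ elements. So by Lemma \ref{lattice} the lower limit is at least $\gamma(\Psi;q)$ for every $q$. In the other direction, let $\eps>0$ and take $q$ from Theorem \ref{main}. If $|A|=n$, then $A^*$ realises a profile of mean $1$ modulo $q$, and so
\[ T_\Psi(A,\dots,A)\leq(\gamma(\Psi;q)+\eps)n^D+O_{\Psi,q}(n^{D-1}). \]
The upper limit is therefore at most $\sup_q\gamma(\Psi;q)+\eps$.
\end{proof}

\section{On the primes dividing the modulus}\label{sec-primes}

It remains to prove Theorem \ref{primes}. Let $K,K'\subseteq\R^D$ be origin-symmetric convex bodies with support functions $h_K,h_{K'}$. The \emph{logarithmic Minkowski inequality} in $\R^D$ is the assertion that, for all such bodies,
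\begin{equation}\label{logmink}
\int_{S^{D-1}}\log\frac{h_{K'}}{h_K}\,d\overline V_K\geq\frac1D\log\frac{\vol K'}{\vol K}.
\end{equation}
Here $\overline V_K$ is the cone-volume probability measure. When $K$ is a polytope, it gives the outer normal of each facet the proportion of $\vol K$ occupied by the cone from the origin to that facet. B\"or\"oczky, Lutwak, Yang and Zhang \cite{blyz} formulated \eqref{logmink} and proved it for $D=2$. Thus condition (i) of Theorem \ref{primes} implies condition (iii).

The point is that averaging a profile over a modulus coprime to $\Delta(\Psi)$ can only increase the count.

\begin{proposition}[Averaging]\label{average}
Let $\Psi$ be as in Theorem \ref{primes}, and let $m$ be coprime to $\Delta(\Psi)$. Then all profiles $w_1,\dots,w_t$ modulo $m$ satisfy
\[ \Lambda_\Psi(w_1,\dots,w_t)\leq V_\Psi(\E w_1,\dots,\E w_t). \]
\end{proposition}

\begin{proof}
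Put $a_i:=\E w_i$. If some $a_i$ is zero then both sides vanish, so suppose that all are positive.

Assume first that \eqref{logmink} holds in $\R^D$. Let $K$ and $K'$ be the polytopes defining $V_\Psi(a_1,\dots,a_t)$ and $V_\Psi(u_1,\dots,u_t)$, where $u_i>0$. Let $\theta_i/D$ be the total $\overline V_K$-mass of the two facets $\psi_i=\pm a_i/2$, with $\theta_i=0$ if these are not facets. Then $\sum\theta_i=D$. When $\theta_i>0$ we have $h_{K'}/h_K\leq u_i/a_i$ at the two corresponding normals. So \eqref{logmink} gives
\begin{equation}\label{monomial}
V_\Psi(u_1,\dots,u_t)\leq V_\Psi(a_1,\dots,a_t)\prod_{i=1}^t(u_i/a_i)^{\theta_i}.
\end{equation}

For $S\subseteq\{1,\dots,t\}$ let $\rk S$ be the rank of $(\psi_i)_{i\in S}$. Take $u_i=\tau$ for $i\in S$ and $u_i=1$ otherwise. As $\tau\to0$ the left side of \eqref{monomial} is $\gg\tau^{\rk S}$, so $\sum_{i\in S}\theta_i\leq\rk S$. By Edmonds' theorem \cite{edmonds}, a non-negative vector with sum $D$ that satisfies these inequalities is a convex combination of the indicators of bases. Write $\theta=\sum_B\nu_B1_B$. The inequality of arithmetic and geometric means now turns \eqref{monomial} into
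\[ V_\Psi(u_1,\dots,u_t)\leq V_\Psi(a_1,\dots,a_t)\sum_B\nu_B\prod_{i\in B}\frac{u_i}{a_i}, \]
which also holds if some $u_i$ is zero. Put $u_i=w_i(\psi_i(\br))$ and average over $\br\in(\Z/m\Z)^D$. For each basis $B$ the map $\br\mapsto(\psi_i(\br))_{i\in B}$ is a bijection, since its determinant is coprime to $m$. So each product on the right has average $1$, as required.

Now assume condition (ii). Here we argue as is done for three variables in \cite{rsxzz}. There is a relation $\sum c_i\psi_i=0$ in which each $c_i$ is, up to sign, the determinant of a basis; in particular it is coprime to $m$. Let $\Psi_0(\bx):=(x_1,\dots,x_D,-x_1-\dots-x_D)$. The linear map $U:=(c_1\psi_1,\dots,c_D\psi_D)$ is invertible modulo $m$, and $\Psi_0\circ U=(c_1\psi_1,\dots,c_t\psi_t)$. Changing variables by $U$, both in $\R^D$ and in $(\Z/m\Z)^D$, gives
\begin{align*}
\Lambda_\Psi(w_1,\dots,w_t)&=|\det U|^{-1}\Lambda_{\Psi_0}(w_1',\dots,w_t'),\\
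V_\Psi(a_1,\dots,a_t)&=|\det U|^{-1}V_{\Psi_0}(\E w_1',\dots,\E w_t'),
\end{align*}
where $w_i'(r):=|c_i|w_i(c_i^{-1}r)$. So it is enough to treat $\Psi_0$. By Lev's theorem \cite[Theorem 1]{lev}, $T_{\Psi_0}(A_1,\dots,A_t)$ does not decrease if each $A_i$ is replaced by $\{y\in\Z:|y|\leq\lceil|A_i|/2\rceil\}$. Apply this to sets realising the $w_i'$ at scale $n$, use Lemma \ref{lattice} on both sides, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Take $q$ and the sets $A^*$ from Theorem \ref{main}, with $\eps/2$ in place of $\eps$. Let $w_A$ be a profile of mean $|A|/n$ realised by $A^*$. Write $q=q_1m$, where $q_1$ divides a power of $\Delta(\Psi)$ and $m$ is coprime to $\Delta(\Psi)$. Identify $\Z/q\Z$ with $\Z/q_1\Z\times\Z/m\Z$, and let $\overline w_A$ be the profile modulo $q_1$ obtained by averaging $w_A$ over the second factor. Applying Proposition \ref{average} for each fixed value of $\br$ modulo $q_1$, we get
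\[ \Lambda_\Psi(w_{A_1},\dots,w_{A_t})\leq\Lambda_\Psi(\overline w_{A_1},\dots,\overline w_{A_t}). \]
Replace $A^*$ by a $q_1$-centred set of the same size that realises $\overline w_A$. By Lemma \ref{lattice} this lowers the count by at most $O_{L,q}(n^{D-1})$, which proves the first claim. The formula for $\gamma(\Psi)$ follows as in Corollary \ref{formula}, since $\gamma(\Psi;\Delta(\Psi)^k)$ is non-decreasing in $k$.
\end{proof}

\emph{Remark.} Every prime $p$ dividing $\Delta=\Delta(\Psi)$ is needed, whatever the system. Choose a basis $B$ whose determinant is divisible by $p$. Take $A_i=\{\Delta,2\Delta,\dots,k\Delta\}$ for $i\in B$, and $A_i=\Z\cap[-Ck,Ck]$ for $i\notin B$. If $C$ is large in terms of $\Psi$, then $T_\Psi(A_1,\dots,A_t)=k^D$. On the other hand, the vectors $(\psi_i(\bx))_{i\in B}$ lie in a hyperplane modulo $p$, and if $p\nmid q$ then a $q$-centred set is equidistributed modulo $p$ up to an error $O(q)$. So $q$-centred sets of these sizes have at most $k^D/p+O_{\Psi,q}(k^{D-1})$ solutions.

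\appendix

\section{Nilmanifolds and Gowers norms}\label{app}

We use the conventions of \cite[\S1]{gt-reg}. A \emph{filtered nilmanifold} $G/\Gamma$ of degree at most $s$ comprises a connected, simply connected nilpotent Lie group $G$, a lattice $\Gamma$, a rational filtration $\g=\g_{(0)}=\g_{(1)}\supseteq\dots\supseteq\g_{(s+1)}=0$ of the Lie algebra with $[\g_{(i)},\g_{(j)}]\subseteq\g_{(i+j)}$, and an adapted Mal'cev basis. Its \emph{complexity} bounds $s$, $\dim G$ and the heights of the structure constants. Coordinates on $\g$ refer to the Mal'cev basis, $\g_\Z$ is the integer span of that basis, and the basis also fixes a metric on $G/\Gamma$. Integrals over $G/\Gamma$ are taken with respect to Haar probability measure.

A map $g:\Z^D\to G$ is a \emph{polynomial sequence} exactly when $\log g(\bx)=\sum_{\bi}\bx^{\bi}X_{\bi}$ with $X_{\bi}\in\g_{(|\bi|)}$. This is equivalent to the definition by derivatives, by Taylor expansion \cite[Lemma 6.7]{gt-orbits} and the Baker--Campbell--Hausdorff formula. A \emph{nilsequence} of complexity at most $M$ is a function $y\mapsto F(g(y)\Gamma)$, where $g:\Z\to G$ is a polynomial sequence, and the complexity of $G/\Gamma$ and the Lipschitz norm of $F$ are at most $M$.

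Below, $\|\cdot\|_{L^2}$ and $\|\cdot\|_{U^{s+1}}$ are the normalised $L^2$ norm and Gowers norm on $\Z\cap[-N,N]$. The first result is a weak form of \cite[Proposition 2.7]{gt-reg}.

\begin{theorem}[Regularity]\label{regularity}
Let $s\geq1$ and $\delta>0$. Every $f:\Z\cap[-N,N]\to[0,1]$ can be written as $f_{\mathrm{nil}}+f_{\mathrm{sml}}+f_{\mathrm{unf}}$, where $f_{\mathrm{nil}}$ is a nilsequence of degree at most $s$ and complexity $O_{s,\delta}(1)$, the norms $\|f_{\mathrm{sml}}\|_{L^2}$ and $\|f_{\mathrm{unf}}\|_{U^{s+1}}$ are at most $\delta$, and both $f_{\mathrm{nil}}$ and $f_{\mathrm{nil}}+f_{\mathrm{sml}}$ have values in $[0,1]$.
\end{theorem}

By taking real parts and truncating, one may assume that the function $F$ defining $f_{\mathrm{nil}}$ has values in $[0,1]$. The next result is the generalised von Neumann theorem; see \cite[Appendix C]{gt-linear} and \cite[Theorem 4.1]{gt-reg}.

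\begin{theorem}\label{gvn}
If $\Psi$ is a system of size at most $L$, and $f_1,\dots,f_t:\Z\to[-1,1]$ are supported on $[-N,N]$, then
\[ |T_\Psi(f_1,\dots,f_t)|\ll_LN^D\min_i\|f_i\|_{U^{L+1}}. \]
\end{theorem}

To obtain this form from the version for cyclic groups, work modulo a prime $N'\ll_L N$ large enough to prevent wrap-around, and insert a smooth cutoff in $\bx$ with Fourier coefficients of total mass $O_L(1)$. Each resulting character is a product of linear phases in the forms of a basis, and such phases do not affect the $U^{L+1}$ norm.

We also need the multiparameter equidistribution theorem \cite[Theorem 8.6]{gt-orbits}, in the version for convex sets and sublattices given in \cite[Theorem 3.6]{gt-reg}.

\begin{theorem}[Equidistribution]\label{leibman}
Let $G/\Gamma$ have complexity at most $M$, let $D,q\leq M$ and $\sigma>0$, and let $N$ be large in terms of $M$ and $\sigma$. Suppose that $g:\Z^D\to G$ is a polynomial sequence, and that
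\[ \Big|\sum_{\bx\in P\cap(\br+q\Z^D)}\Phi(g(\bx)\Gamma)-q^{-D}\vol(P)\int_{G/\Gamma}\Phi\Big|>\sigma N^D \]
for some convex $P\subseteq[-MN,MN]^D$, some $\br\in\Z^D$, and some $\Phi$ of Lipschitz norm at most $M$. Then there is a non-trivial continuous homomorphism $\eta:G\to\R$, with $\eta(\Gamma)\subseteq\Z$ and coefficients $O_{M,\sigma}(1)$, such that for each $\bi\neq0$ the coefficient of $\bx^{\bi}$ in $\eta\circ g$ is within $O_{M,\sigma}(N^{-|\bi|})$ of an integer.
\end{theorem}

The cited statements use coefficients in the binomial basis. Multiplying $\eta$ by $(s!)^D$ gives the version for monomials. Finally we record a fact about rational points.

\begin{lemma}\label{rational}
Let $G/\Gamma$ have complexity at most $M$, and let $1\leq Q\leq M$ be an integer. There is a positive integer $Q'=O_M(1)$ such that $\exp(Z)\Gamma=\exp(Z+U)\Gamma$ whenever $Z\in Q^{-1}\g_\Z$ and $U\in Q'\g_\Z$. There are $O_M(1)$ points $\exp(Z)\Gamma$ with $Z\in Q^{-1}\g_\Z$, and all are fixed by a subgroup of $\Gamma$ of index $O_M(1)$.
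\end{lemma}

\begin{proof}
The Mal'cev coordinates of the second kind of $\exp(-Z)\exp(Z+U)$ are polynomials in the coordinates of $Z$ and $U$, with rational coefficients and with degrees and heights $O_M(1)$. They vanish when $U=0$. So they are integers for a suitable $Q'$, which proves the first claim, and the second follows at once.

For $\gamma\in\Gamma$ we have $\gamma\exp(Z)\Gamma=\exp(\operatorname{Ad}_\gamma Z)\Gamma$. The coordinates of $\operatorname{Ad}_\gamma Z$ are polynomials of the same kind in those of $\gamma$ and $Z$, so they have a common denominator $O_M(1)$. By the second claim, applied with this denominator, the $\Gamma$-orbit of $\exp(Z)\Gamma$ has size $O_M(1)$. Now intersect the stabilisers.
\end{proof}

\end{document}
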